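# A short proof that minimality generically implies stable Bernoulliness in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Núñez and Rodriguez Hertz proved that a $C^1$-generic volume-preserving diffeomorphism of a 3-manifold with a minimal expanding or contracting foliation is stably Bernoulli. We give a short proof that uses no periodic points, no accessibility, and no earlier theorem on generic or stable ergodicity. The main observation is that the foliation need not be continued to nearby maps. The consequence of minimality that matters is a closed condition, so it persists near a generic map by Baire's theorem.

## 1. Introduction

Let $M$ be a closed connected Riemannian 3-manifold with a smooth volume $m$, normalized so that $m(M)=1$. Let $\mathrm{Diff}^1_m(M)$ be the Baire space of $C^1$ diffeomorphisms preserving $m$. All diffeomorphisms and neighborhoods below are taken in this space.

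Foliations are continuous, with $C^1$ leaves tangent to a continuous bundle. An $f$-invariant foliation $W$ is *contracting* if $\|Df|_{TW}\|<1$ everywhere, *expanding* if it is contracting for $f^{-1}$, and *minimal* if every leaf is dense. We call $f$ *stably Bernoulli* if every $C^2$ diffeomorphism in some neighborhood of $f$ is Bernoulli with respect to $m$.

**Theorem** (Núñez–Rodriguez Hertz [NH1]). *There is a residual set $\mathcal R\subset \mathrm{Diff}^1_m(M)$ such that every $f\in\mathcal R$ with a minimal expanding or contracting invariant foliation is stably Bernoulli.*

### Previous work

The only earlier proof I know is the one in [NH1]. It treats four cases, according to the position of $TW$ in the Oseledets splitting. Besides Pesin theory, it uses:

- generic ergodicity and nonuniform hyperbolicity in the presence of a nonzero exponent [RH, ACW1];
- the ergodicity criterion for Pesin homoclinic classes [HHTU], and a continuity property of these classes [AB];
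- generic homoclinic relations between periodic points [AC];
- a volume-preserving adaptation of [DPU], to produce complex eigenvalues;
- the density of stable ergodicity among partially hyperbolic diffeomorphisms [HHU, ACW2].

The sequel [NH2] conjectures the theorem in all dimensions. Using blenders and an additional index hypothesis, it obtains an essentially dense ergodic component.

### What is new

We prove the full theorem without any of the five ingredients above, and without locating $TW$ in the Oseledets splitting. The proof compares two facts about the $C^2$ maps $g$ near $f$ and the sets $A$ invariant under a power of $g$. For a suitable $\varepsilon>0$:

1. if $m(A)>0$, then $A$ has positive measure in every $\varepsilon$-ball;
2. either $A$ or its complement has full measure in some $\varepsilon$-ball.

Together these force $m(A)\in\{0,1\}$.

The new step is the Baire argument for the first fact (Lemma 2). It works in any dimension and needs no domination. The other steps adapt known ideas and are proved here. The second fact (Lemma 4) is the local ergodicity argument of Burns, Dolgopyat and Pesin [BDP], with growth of discs as in [ABV]. The way we obtain a nonzero middle exponent (Lemma 3) follows [BMVW] and [BFP].

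## 2. Standard tools

Write $\lambda_1\le\lambda_2\le\lambda_3$ for the Lyapunov exponents. They are functions defined almost everywhere, and their sum is zero.

An invariant splitting $E\oplus F$ is *dominated*, of *index* $\dim E$, if there are $C>0$ and $0<\theta<1$ such that
$$\|Df^nv\|\le C\theta^n\|Df^nw\|$$
for all $n\geq0$ and all unit vectors $v\in E(x)$, $w\in F(x)$. We use the following elementary properties [BDV, Appendix B].

- A dominated splitting over an invariant set extends continuously to its closure.
- A dominated splitting over $M$ has a continuation $E_g\oplus F_g$ for $g$ near $f$, continuous in $(g,x)$. If $E$ is uniformly contracted, so is $E_g$.
- Dominated splittings of indices 1 and 2 combine into a dominated splitting into three line bundles.

We quote three results on the $C^1$ topology.

**(G1)** (Bochi–Viana [BV]) For generic $f$ and almost every $x$, the Oseledets splitting along the orbit of $x$ is trivial or dominated.

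**(G2)** (Baraviera–Bonatti [BB]) In the open set of maps having a dominated splitting into three line bundles, those with $\int\lambda_2\,dm\neq0$ are dense. They also form an open set, since this integral equals $\int\log\|Df|_{E^c}\|\,dm$, where $E^c$ is the middle bundle.

**(G3)** (Avila [A]) The $C^2$ maps are dense in $\mathrm{Diff}^1_m(M)$.

Define the *stable set* of $x$ by
$$W^s_g(x)=\Big\{y:\ \limsup_{n\to+\infty}\tfrac1n\log d(g^nx,g^ny)<0\Big\},$$
and the *unstable set* by $W^u_g(x)=W^s_{g^{-1}}(x)$. For $g$ of class $C^2$ we use four classical facts.

**(P1)** (Unstable manifolds [P1, R]) For almost every $x$, the set $W^u_g(x)$ is an injectively immersed $C^1$ manifold. Its dimension is the number of positive exponents at $x$, and it is $\{x\}$ if there are none. Every vector $v$ tangent to it satisfies $\|Dg^{-n}v\|\to0$ as $n\to+\infty$.

**(P2)** (Absolute continuity [P1, PS2]) If $m(Z)=0$, then for almost every $x$ the set $Z\cap W^u_g(x)$ is null for the Riemannian volume of $W^u_g(x)$.

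**(P3)** (Strong stable foliation [BP, PS1]) If $TM=E\oplus F$ is dominated and $E$ is uniformly contracted, then $E$ is tangent to a foliation each of whose leaves lies in a stable set. The union of the leaves through a null subset of a $C^1$ transversal has zero volume.

**(P4)** (Bernoulli property [P2]) If the exponents of $g$ are nonzero almost everywhere and $g^p$ is ergodic for every $p\geq1$, then $g$ is Bernoulli.

Call a measurable set $A$ *$g$-periodic* if $g^pA=A$ for some $p\ge1$. The Hopf argument takes the following form.

**Lemma 1.** *Let $g$ be $C^2$ and let $A$ be $g$-periodic. Then $A$ agrees, up to a null set, with a union $A^s$ of stable sets. For almost every $x\in A$, the manifold $W^u_g(x)$ is contained in $\operatorname{supp}(m|_A)$, and almost every point of it lies in $A^s$.*

*Proof.* Choose continuous functions $\psi_j$ with $\sum_j\|\psi_j-1_A\|_{L^1}<\infty$, and put
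$$\psi_j^+=\limsup_{n\to\infty}\frac1n\sum_{i=0}^{n-1}\psi_j\circ g^{pi}.$$
Each $\psi_j^+$ is constant on stable sets. Birkhoff's theorem gives $\|\psi_j^+-1_A\|_{L^1}\le\|\psi_j-1_A\|_{L^1}$, so $\psi_j^+\to1_A$ almost everywhere. Take $A^s=\{x:\psi_j^+(x)\to1\}$, and define $A^u$ in the same way using $g^{-1}$.

For almost every $x\in A$ we have $W^u_g(x)\subset A^u$. Apply (P2) to the null set $A^u\setminus(A^s\cap\operatorname{supp}(m|_A))$. For almost every $x\in A$, it shows that almost every point of $W^u_g(x)$ lies in both $A^s$ and the support. The support is closed, so it contains all of $W^u_g(x)$. ∎

## 3. Periodic sets meet every ε-ball

Fix a countable basis $\mathcal B$ of $M$ consisting of open balls. For $B\in\mathcal B$ and integers $k\ge1$, define
$$\mathcal C(B,k)=\big\{g:\ \forall x\in M\ \ \exists y\in\overline B\ \ \forall n\ge0,\quad d(g^{-n}x,g^{-n}y)\le ke^{-n/k}\big\},$$
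$$\mathcal D(B,k)=\Big\{g:\ m\Big(\bigcup_{n\in\mathbb Z}g^nB\Big)\le1-\tfrac1k\Big\}.$$

Both sets are closed. For the first, let $g_j\to g$ with $g_j\in\mathcal C(B,k)$, fix $x$, and take a limit point $y$ of the corresponding points $y_j\in\overline B$. Each inequality passes to the limit. For the second, if $g\notin\mathcal D(B,k)$, then finitely many iterates of $B$ cover a compact set of measure greater than $1-1/k$. They still cover it after a small perturbation of $g$.

The boundary of a closed set is nowhere dense. Hence there is a residual set $\mathcal R$ of maps $f$ such that:

> $(*)$ if $f$ belongs to one of the sets $\mathcal C(B,k)$ or $\mathcal D(B,k)$, then that set is a neighborhood of $f$.

Shrink $\mathcal R$ so that its elements satisfy (G1), and satisfy $\int\lambda_2\,dm\ne0$ whenever they have a dominated splitting into three line bundles. By (G2), $\mathcal R$ is still residual. Finally, intersect $\mathcal R$ with its image under the homeomorphism $f\mapsto f^{-1}$. This is the residual set of the Theorem.

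**Lemma 2.** *Let $f\in\mathcal R$ have a minimal expanding or contracting invariant foliation $W$.*

*(a) For every $\varepsilon>0$ there is a neighborhood $\mathcal U_\varepsilon$ of $f$ such that, for every $C^2$ map $g\in\mathcal U_\varepsilon$, every $g$-periodic set of positive measure has positive measure in every open $\varepsilon$-ball.*

*(b) Almost every $f$-orbit is dense.*

*Proof.* Both conclusions are unchanged by inversion, so assume that $W$ is expanding.

(a) Fix $B\in\mathcal B$. For each $L$, the points that can be joined to $B$ by a path of length less than $L$ inside a leaf form an open set. By minimality these increasing sets cover $M$, so by compactness one of them equals $M$. Since $f^{-1}$ contracts lengths in leaves by a uniform factor, $f\in\mathcal C(B,k)$ for some $k$. By $(*)$, the set $\mathcal C(B,k)$ is a neighborhood of $f$.

For $g\in\mathcal C(B,k)$, every unstable set meets $\overline B$. If $g$ is also $C^2$ and $A$ is $g$-periodic with $m(A)>0$, then $\operatorname{supp}(m|_A)$ contains an unstable set by Lemma 1. So this support meets $\overline B$.

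Now cover $M$ by finitely many $B\in\mathcal B$ of diameter less than $\varepsilon$, and let $\mathcal U_\varepsilon$ be the intersection of the corresponding neighborhoods. Every open $\varepsilon$-ball contains one of these sets $\overline B$. It therefore meets $\operatorname{supp}(m|_A)$, which proves (a).

(b) Suppose that $f\in\mathcal D(B,k)$, and let $\varepsilon$ be the radius of $B$. By $(*)$ and (G3) there is a $C^2$ map $g\in\mathcal D(B,k)\cap\mathcal U_\varepsilon$. The $g$-invariant set $M\setminus\bigcup_n g^nB$ has positive measure and misses $B$, contradicting (a). Thus $\bigcup_nf^nB$ has full measure for every $B\in\mathcal B$. ∎

## 4. A dominated splitting

**Lemma 3.** *Let $f$ be as in Lemma 2. After replacing $f$ by $f^{-1}$ if necessary, $\int\lambda_2\,dm>0$ and there is a dominated splitting $TM=E\oplus F$ in which $E$ is a uniformly contracted line bundle.*

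*Proof.* Vectors tangent to $W$ have nonzero exponent, and the exponents sum to zero. So $\lambda_1<0<\lambda_3$ almost everywhere.

If $\lambda_i<\lambda_{i+1}$ on a set of positive measure, then (G1) and Lemma 2(b) give a dominated splitting of index $i$ along a dense orbit, and hence over $M$.

It follows that $\int\lambda_2\,dm\ne0$. This is clear if $\lambda_2=\lambda_1$ almost everywhere or if $\lambda_2=\lambda_3$ almost everywhere. Otherwise there are dominated splittings of both indices, and it holds by the choice of $\mathcal R$.

Inversion changes the sign of $\lambda_2$, so we may assume $\int\lambda_2\,dm>0$. Then $\lambda_1<\lambda_2$ on a set of positive measure, and there is a dominated splitting $E\oplus F$ of index 1.

Put $a_n=\|Df^n|_{E(x)}\|$. By domination, $Df^n$ multiplies area in $F(x)$ by at least $(C^{-1}\theta^{-n}a_n)^2$. Volume is preserved and the angle between $E$ and $F$ is bounded below. Hence $a_n^3\theta^{-2n}$ is bounded, uniformly in $x$ and $n$, and $E$ is uniformly contracted. ∎

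## 5. A periodic set or its complement fills an ε-ball

The next lemma uses neither genericity nor minimality.

**Lemma 4.** *Suppose that $f$ has a dominated splitting $TM=E\oplus F$ in which $E$ is a uniformly contracted line bundle, and that $\int\lambda_2\,dm>0$. There are $\varepsilon>0$ and a neighborhood $\mathcal V$ of $f$ such that, for every $C^2$ map $g\in\mathcal V$:*

*(a) all exponents of $g$ are nonzero on a set of positive measure;*

*(b) for every $g$-periodic set $A$, either $A$ or $M\setminus A$ has full measure in some open $\varepsilon$-ball.*

*Proof.* **Choice of constants.** Let $\sigma_n(x)$ be the minimum of $\|Df^nv\|$ over unit vectors $v\in F(x)$. The functions $\frac1n\log\sigma_n$ are uniformly bounded and converge almost everywhere to $\lambda_2$. So we can fix $N\geq1$ and $\eta>0$ such that the continuous function $\varphi=\log\sigma_N-\eta$ has positive integral.

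By continuity, there are $\delta>0$ and a neighborhood $\mathcal V$ of $f$ such that, for $g\in\mathcal V$, the bundle $E_g$ is uniformly contracted and
$$\|Dg^Nv\|\ge e^{\varphi(x)}\|v\|\qquad\text{whenever } v\in F_g(y)\text{ and } d(x,y)\le\delta. \tag{1}$$

By an *$r$-disc at $x$* we mean a closed intrinsic ball of radius $r$ about $x$, required to be compact, in an immersed $C^1$ surface without boundary tangent to $F_g$. We need two properties of these discs.

*(i) If $r\le\delta$, the image under $g^N$ of an $r$-disc at $x$ contains an $e^{\varphi(x)}r$-disc at $g^Nx$.*

Indeed, a path in the disc from $x$ to its boundary has length at least $r$. By (1), its image has length at least $e^{\varphi(x)}r$.

*(ii) After shrinking $\mathcal V$, there is $\varepsilon>0$, independent of $g\in\mathcal V$ and $y\in M$, such that every $\delta$-disc at $y$ meets the strong stable leaf of every point of $B(y,\varepsilon)$.*

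This is uniform transversality. For $\rho\ll\delta$ and $\mathcal V$ small, each $y$ is the origin of coordinates $(u,t)\in\mathbb R^2\times\mathbb R$, $|u|,|t|\le\rho$, of uniformly bounded distortion, in which $F_g$ and $E_g$ have slope at most $1/4$ over the $u$-plane and the $t$-axis respectively. The disc contains a graph $t=\alpha(u)$ over $|u|\le\rho$. The leaf of any point with $|u|,|t|\le\rho/2$ contains a graph $u=\beta(t)$ over $|t|\le\rho$. The graphs meet because $\alpha\circ\beta:[-\rho,\rho]\to[-\rho,\rho]$ has a fixed point.

**Proof of (a).** Fix a $C^2$ map $g\in\mathcal V$ and put $S_n=\sum_{j=0}^{n-1}\varphi\circ g^{Nj}$. Since $\int\varphi\,dm>0$, Birkhoff's theorem shows that
$$P=\{x:\ \lim_{n\to\infty} S_n(x)/n>0\}$$
has positive measure. By (1), both exponents along $F_g$ are positive almost everywhere on $P$. The exponent along $E_g$ is negative.

**Proof of (b).** Choose $x\in P$ whose whole orbit avoids the exceptional null sets of Oseledets' theorem, of (P1), and of Lemma 1 for both $A$ and $M\setminus A$.

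By (P1), $W^u_g(x)$ is a surface. It is tangent to $F_g$, because any vector outside $F_g$ grows under backward iteration. So it contains an $r$-disc at $x$ for some $r>0$.

Since $S_n(x)\to\infty$, there is a first $n\ge0$ with $re^{S_n(x)}\ge\delta$. Put $y=g^{Nn}x$. Applying (i) $n$ times shows that $W^u_g(y)$ contains a $\delta$-disc $D$ at $y$.

Exchanging $A$ and its complement if necessary, assume $y\in A$. By Lemma 1, $D\setminus A^s$ has zero area. The set $A^s$ is a union of strong stable leaves, so by (ii) every point of $B(y,\varepsilon)\setminus A^s$ lies on a leaf through $D\setminus A^s$. By (P3), these points form a null set. Thus $A$ has full measure in $B(y,\varepsilon)$. ∎

## 6. Proof of the Theorem

Let $f\in\mathcal R$ have a minimal expanding or contracting invariant foliation. The hypothesis and the conclusion are both unchanged by inversion, so by Lemma 3 we may assume that Lemma 4 applies to $f$. Take $\varepsilon$ and $\mathcal V$ from Lemma 4, and then $\mathcal U_\varepsilon$ from Lemma 2.

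Let $g\in\mathcal U_\varepsilon\cap\mathcal V$ be $C^2$, and let $A$ be $g$-periodic. By Lemma 4(b), one of $A$ and $M\setminus A$ has measure zero in some $\varepsilon$-ball. By Lemma 2(a), that set has measure zero in $M$. Hence $g^p$ is ergodic for every $p\ge1$.

In particular the exponents of $g$ are constant almost everywhere, and by Lemma 4(a) they are nonzero. By (P4), $g$ is Bernoulli. ∎
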